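\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Ls}{\Lambda_\sigma}

\begin{document}

\title{The heat problem for groups by termwise differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\'edos and Conti proved that their heat property guarantees a unique solution of the heat problem on a reduced twisted group $C^*$-algebra, whatever the initial datum. Their proof goes through the weak generator of a $C_0$-semigroup. We prove the same theorem by differentiating the Fourier series of the solution term by term. The uniform convergence needed for this comes from a one-line identity for finite sums. The argument also shows that the solution is real analytic at positive times.
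\end{abstract}

\section{Introduction}

The textbook justification of Fourier's solution of the heat equation on the circle takes a few lines. One writes down the series $\sum_m e^{-tm^2}\widehat{f_0}(m)e^{im\theta}$, checks with Weierstrass' M-test that its formal time derivative converges uniformly when $t$ stays away from $0$, and differentiates term by term.

In \cite{BC}, B\'edos and Conti replace $C(\mathbb T)$ by the reduced twisted $C^*$-algebra $C_r^*(G,\sigma)$ of a countably infinite group, and $m\mapsto m^2$ by a negative definite function $d$ on $G$. The candidate solution with initial datum $x_0$ then has Fourier series
\[
\sum_{g\in G}e^{-td(g)}\,\widehat{x_0}(g)\Ls(g).
\]
Their \emph{heat property} asks that this series converge unconditionally in operator norm for all $x_0$ and all $t>0$. They establish it for many groups, among them free groups and infinite Coxeter groups. Their main theorem \cite[Theorem 4.7]{BC} says that, when it holds, the candidate is the unique solution of the heat problem.

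The M-test is not available here, because the series need not converge absolutely (see Example \ref{free}), and the proof in \cite{BC} takes another route. It introduces the generator of the underlying $C_0$-semigroup and shows that this generator extends the operator which plays the part of the Laplacian \cite[Lemma 4.1 and Proposition 4.2]{BC}. To do so, it expands the difference quotients by the bounded multiplier theorem, pairs them with an arbitrary continuous functional, and applies dominated convergence. It then returns to the norm topology by the theorem that the weak and strong generators coincide \cite[Corollary 3.1.8]{BR}. The same scheme is used by Huang for the wave equation \cite[Proposition 3.3]{Hu}. We know of no other proof in the literature, and the introduction of \cite{BC} remarks that the proof given there needs more than the classical argument.

Our purpose is to show that the classical argument does work. In the M-test, the convergent numerical majorant can be replaced by an unconditionally convergent series of \emph{vectors} (Lemma \ref{test}), and the heat property provides such a series, namely the Fourier series of the solution at an earlier time. Generators, the semigroup law, weak convergence and dominated convergence all drop out. The bounded multiplier theorem is not quoted either: the form we need is the lemma itself, and its proof is a few lines long.

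Lemma \ref{test} is not new. It is a uniform version of the bounded multiplier test, and it rests on the classical contraction principle; see \cite[Chapter 1]{DJT} and \cite[Chapter 3]{Heil} for this circle of ideas. Unconditionality is also familiar as a tool for diagonal semigroups on spaces with a basis, cf.~\cite{Fa}. From \cite{BC} we keep the idea of factoring out an earlier time, used in Lemma 4.6 there to place the solution in the domain of the Laplacian, and the uniqueness argument, which is Fourier's. What we add is the observation that this factorization gives convergence \emph{uniformly in time}, so that the rest of the existence proof becomes unnecessary.

\bigskip
Section 2 sets up the notation and proves the convergence test. Section 3 contains the theorem and its proof, followed by a remark on regularity and an example. Section 4 points out some other settings covered by the same proof.

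\section{Preliminaries}

We fix a countably infinite group $G$ with identity $e$, a normalized $2$-cocycle $\sigma:G\times G\to\mathbb T$, and a negative definite function $d:G\to[0,\infty)$ with $d(e)=0$.

\subsection{}
Series indexed by $G$ are unordered: their sum is the norm limit of the net of finite partial sums. By Cauchy's criterion, a series $\sum_{g\in G}y_g$ in a Banach space converges exactly when, for each $\varepsilon>0$, there is a finite set $F_\varepsilon\subseteq G$ such that $\|\sum_{g\in F}y_g\|\le\varepsilon$ for all finite $F\subseteq G\setminus F_\varepsilon$. Here is our substitute for the M-test.

\begin{lemma}\label{test}
Let $\sum_{g\in G}y_g$ be a convergent series in a Banach space, let $C>0$, and let $f_g:I\to[0,C]$, $g\in G$, be functions on a set $I$. Then $\sum_{g\in G}f_g(t)\,y_g$ converges uniformly for $t\in I$.
\end{lemma}

\begin{proof}
For $t\in I$ and a finite set $F\subseteq G$ we have
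\begin{equation}\label{layer}
\sum_{g\in F}f_g(t)\,y_g=\int_0^C\Big(\sum_{g\in F,\ f_g(t)>r}y_g\Big)\,dr,
\end{equation}
since $y_g$ occurs in the integrand, a step function, precisely for $0\le r<f_g(t)$. If $F$ is disjoint from $F_\varepsilon$, the integrand has norm at most $\varepsilon$, so the left-hand side has norm at most $C\varepsilon$ for every $t$. Thus Cauchy's criterion holds uniformly on $I$.
\end{proof}

\subsection{}
Let $\{\delta_h\}_{h\in G}$ be the standard basis of $\ell^2(G)$, and define unitaries by $\Ls(g)\delta_h=\sigma(g,h)\delta_{gh}$. The norm closure of their linear span is $C_r^*(G,\sigma)$. An element $x$ of this algebra has Fourier coefficients $\widehat x(g)=\langle x\delta_e,\delta_g\rangle$, and these determine $x$ (see \cite{BC1}). As $|\widehat x(g)|\le\|x\|$, the functional $x\mapsto\widehat x(g)$ commutes with norm limits, hence with sums of series and with derivatives. In particular, if $\sum_g a_g\Ls(g)$ converges in norm, the Fourier coefficients of its sum are the scalars $a_g$.

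We write $CF(G,\sigma)$ for the set of those $x\in C_r^*(G,\sigma)$ whose Fourier series $\sum_g\widehat x(g)\Ls(g)$ converges in norm. By the above, its sum is then $x$.

\subsection{}
For each $t\ge0$ the function $e^{-td}$ is positive definite, by Schoenberg's theorem. Consequently there is a linear contraction $M_t^d$ on $C_r^*(G,\sigma)$ with $M_t^d(\Ls(g))=e^{-td(g)}\Ls(g)$ for all $g$ (see \cite{Haa}, and \cite{BC1} for nontrivial $\sigma$). These maps are needed already to state the theorem. For every $x\in C_r^*(G,\sigma)$ they satisfy
\begin{equation}\label{M}
\widehat{M_t^d(x)}=e^{-td}\,\widehat x\qquad\text{and}\qquad\lim_{t\to0^+}\|M_t^d(x)-x\|=0 .
\end{equation}
Indeed, both statements are clear for a finite linear combination $p$ of the $\Ls(g)$. The first extends by continuity, and the second by the estimate $\|M_t^d(x)-x\|\le2\|x-p\|+\|M_t^d(p)-p\|$.

Following \cite{BC}, the pair $(G,\sigma)$ has the \emph{heat property with respect to $d$} if $M_t^d(x)\in CF(G,\sigma)$ for all $x\in C_r^*(G,\sigma)$ and all $t>0$.

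\section{Solving the heat problem}

The Laplacian considered in \cite{BC} is the operator
\[
H_d^{\C}(x)=-\sum_{g\in G}d(g)\,\widehat x(g)\Ls(g),
\]
whose domain $\C$ consists of all $x\in C_r^*(G,\sigma)$ for which this series converges in norm. Given $x_0\in C_r^*(G,\sigma)$, a \emph{solution of the heat problem} associated to $H_d^{\C}$ and $x_0$ is a map $u:[0,\infty)\to C_r^*(G,\sigma)$ such that
\begin{itemize}
\item $u(0)=x_0$ and $u$ is norm continuous at $0$;
\item for each $t>0$, $u(t)\in\C$, $u$ is norm differentiable at $t$, and $u'(t)=H_d^{\C}(u(t))$.
\end{itemize}

We begin with uniqueness, which does not depend on the heat property. The argument is that of \cite[Proposition 4.5]{BC}.

\begin{proposition}\label{unique}
If $v$ solves the heat problem associated to $H_d^{\C}$ and $x_0$, then $v(t)=M_t^d(x_0)$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Fix $g\in G$. The scalar function $c(t)=\widehat{v(t)}(g)$ satisfies $c'=-d(g)c$ on $(0,\infty)$ and is continuous at $0$, with $c(0)=\widehat{x_0}(g)$. Hence $c(t)=e^{-td(g)}\widehat{x_0}(g)$. By (\ref{M}), $v(t)$ and $M_t^d(x_0)$ have the same Fourier coefficients.
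\end{proof}

\begin{theorem}[{B\'edos and Conti \cite[Theorem 4.7]{BC}}]\label{main}
Suppose that $(G,\sigma)$ has the heat property with respect to $d$. For every $x_0\in C_r^*(G,\sigma)$, the heat problem associated to $H_d^{\C}$ and $x_0$ has exactly one solution, namely $u(t)=M_t^d(x_0)$, $t\ge0$. The Fourier series of $u(t)$ converges in norm for all $t>0$.
\end{theorem}

\begin{proof}
The last assertion is the heat property. Uniqueness is Proposition \ref{unique}, and the initial condition holds by (\ref{M}). It remains to verify the equation, and it suffices to do so on $(2s,\infty)$ for an arbitrary $s>0$.

Put $y_g=e^{-sd(g)}\widehat{x_0}(g)\Ls(g)$. By the heat property, $\sum_g y_g$ converges, and
\[
u(t)=\sum_{g\in G}e^{-(t-s)d(g)}\,y_g\qquad(t>2s).
\]
Differentiating each term produces the series
\begin{equation}\label{w}
w(t)=-\sum_{g\in G}d(g)\,e^{-(t-s)d(g)}\,y_g=-\sum_{g\in G}d(g)\,\widehat{u(t)}(g)\Ls(g).
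\end{equation}
For $t>2s$ we have
\[
0\le d(g)\,e^{-(t-s)d(g)}\le d(g)\,e^{-sd(g)}\le 1/s,
\]
so (\ref{w}) converges uniformly on $(2s,\infty)$ by Lemma \ref{test}. Thus $u(t)\in\C$, $w(t)=H_d^{\C}(u(t))$, and $w$ is continuous. The identity
\[
u(b)-u(a)=\int_a^b w(t)\,dt\qquad(2s<a<b)
\]
holds for the finite partial sums of the two series, and uniform convergence lets us pass to the limit. Therefore $u'(t)=w(t)=H_d^{\C}(u(t))$ for all $t>2s$.
\end{proof}

\begin{remark}
The proof applies to any single $x_0$ such that $M_t^d(x_0)\in CF(G,\sigma)$ for all $t>0$. It can also be iterated. Since $0\le r^ke^{-sr}\le k!/s^k$ for $r\ge0$, Lemma \ref{test} shows that the series obtained by differentiating $k$ times converges uniformly on $(2s,\infty)$, for each $k$. So $u$ is smooth on $(0,\infty)$ and $u^{(k)}(t)=(H_d^{\C})^k(u(t))$. Moreover, the finite partial sums of $\sum_g y_g$ are bounded in norm by some $K_s$, by Cauchy's criterion, and (\ref{layer}) gives
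\[
\|u^{(k)}(t)\|\le K_s\,k!\,s^{-k}\qquad(t>2s).
\]
By Taylor's formula, $u$ is real analytic on $(0,\infty)$.
\end{remark}

\begin{example}\label{free}
The ordinary M-test could not have been used in place of Lemma \ref{test}. Let $G$ be the free group on two generators, let $\sigma=1$, and let $d$ be the word length. The heat property holds in this case \cite[Section 3.3]{BC}. For $n\ge1$, the set $S_n$ of elements of length $n$ has cardinality $4\cdot3^{n-1}$, and $z_n=|S_n|^{-1/2}\sum_{g\in S_n}\Ls(g)$ satisfies $\|z_n\|\le n+1$ by Haagerup's inequality \cite{Haa}. Hence $x_0=\sum_{n\ge1}n^{-3}z_n$ belongs to $C_r^*(G)$. However,
\[
\sum_{g\in G}\big\|e^{-td(g)}\widehat{x_0}(g)\Ls(g)\big\|=\sum_{n\ge1}n^{-3}e^{-tn}|S_n|^{1/2}=\infty
\]
for $0<t<\frac12\log3$, and the differentiated series is not absolutely convergent for these $t$ either.
\end{example}

\section{Further comments}

\noindent{\bf 4.1}\, Negative definiteness was used only to obtain the maps $M_t^d$ and (\ref{M}). For the latter, it is enough that these maps exist and are uniformly bounded: the constant $2$ in the estimate after (\ref{M}) is then replaced by $1+\sup_t\|M_t^d\|$. So the proof also covers the broader setting of \cite[5.4]{BC}, which includes hyperbolic groups with their word length.

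\medskip\noindent{\bf 4.2}\, In \cite[Theorem 5.1]{BC}, the datum $x_0$ is taken in the von Neumann algebra generated by $\Ls(G)$, and the initial condition is understood in the norm $\|x\|_\tau=\|\widehat x\|_2$. The hypothesis there ensures that, for $t>0$, the element $u(t)$ with Fourier coefficients $e^{-td}\widehat{x_0}$ lies in $CF(G,\sigma)$. This is all we used to verify the equation. The initial condition holds because
\[
\|u(t)-x_0\|_\tau^2=\sum_{g\in G}\big(1-e^{-td(g)}\big)^2|\widehat{x_0}(g)|^2\longrightarrow0\qquad(t\to0^+),
\]
and the proof of Proposition \ref{unique} still applies because $|\widehat x(g)|\le\|x\|_\tau$. That theorem therefore follows as well.

\medskip\noindent{\bf 4.3}\, An extension to crossed products is suggested in \cite[5.3]{BC}. In the reduced twisted crossed product of a unital $C^*$-algebra $A$ by $G$, with canonical unitaries $\Lambda(g)$, the Fourier coefficients $\widehat x(g)$ lie in $A$, determine $x$, and satisfy $\|\widehat x(g)\|\le\|x\|$. The elements $a\Lambda(g)$ span a dense subspace, and $a\Lambda(g)\mapsto e^{-td(g)}a\Lambda(g)$ extends to a linear contraction; see \cite{BC2} for these facts. Nothing in our proofs requires the Fourier coefficients to be scalars. With the same definitions, Proposition \ref{unique} and Theorem \ref{main} thus hold for these algebras too.

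\end{document}
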